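\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Prim's algorithm and the breadth-first encoding of the augmented multiplicative coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Corujo and Limic showed that the excursions of the simultaneous breadth-first walk, marked by a planar Poisson process, encode the trajectories of the augmented multiplicative coalescent. We give a short, self-contained proof. We start from the random graph process and build the walk from it by Prim's algorithm. In this coupling, the cumulative hazard of the next edge chosen by the algorithm is the rescaled height of the reflected walk. This identity matches excursions with components at all times at once, and it also gives the rate at which surplus appears.
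\end{abstract}

\section{Introduction}

Fix masses $x_1\ge\dots\ge x_n>0$ on the vertex set $[n]=\{1,\dots,n\}$. Put $\pmb{x}=(x_1,\dots,x_n)$, $x_C=\sum_{v\in C}x_v$ for $C\subset[n]$, and $M=x_{[n]}$. Give each unordered pair of distinct vertices an independent exponential weight $w_{uv}$ of rate $x_ux_v$, and let $\mathcal{G}(q)$ be the graph formed by the edges of weight at most $q$. As $q$ grows, two components $C$ and $C'$ merge at rate $x_Cx_{C'}$. This is Aldous' construction \cite{Aldous} of the \emph{multiplicative coalescent}.

Bhamidi, Budhiraja and Wang \cite{BBW} allowed loops and multiple edges, and kept count of the surplus edges in each component. The resulting \emph{augmented multiplicative coalescent} (AMC) is a Markov chain on finite lists of pairs (mass, surplus), kept in decreasing lexicographic order. It has two kinds of transitions:
\begin{description}
\item[coalescence jump:] any two entries $(z,m)$ and $(z',m')$ are replaced by $(z+z',m+m')$ at rate $zz'$;
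\item[surplus jump:] any entry $(z,m)$ is replaced by $(z,m+1)$ at rate $z^2/2$.
\end{description}

Now let $\xi_1,\dots,\xi_n$ be independent exponential variables of rates $x_1,\dots,x_n$. The \emph{simultaneous breadth-first walk} of Limic \cite{Limic} and its reflection are defined, for $q>0$ and $s\ge0$, by
\[
Z^q(s)=\sum_{v=1}^n x_v\mathbf{1}_{\{\xi_v/q\le s\}}-s,
\qquad
B^q(s)=Z^q(s)-\inf_{u\le s}Z^q(u).
\]
The \emph{excursions} of $B^q$ are its restrictions to the maximal intervals on which it is positive. Their lengths add up to $M$. Translating them so that they lie end to end on $[0,M)$, in their original order, gives a right-continuous path $\mathfrak{B}^q$. By the excursions of $\mathfrak{B}^q$ we mean these translates.

Let $\Lambda$ be a unit-rate Poisson point process on $[0,\infty)^2$, independent of $(\xi_v)$. To each excursion of $B^q$, attach its length and the number of points of $\Lambda$ under $qB^q$ over that excursion. Write $(\pmb{X}(q),\pmb{N}(q))$ for the ordered list of these pairs. The same recipe applied to $\mathfrak{B}^q$ gives a list $(\pmb{X}(q),\pmb{\mathfrak{N}}(q))$, which we set equal to $(\pmb{x},\pmb{0})$ at $q=0$. The following are the two main results of Corujo and Limic \cite[Theorems 1.1 and 1.2]{CL}.

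\begin{theorem}[Marginal laws]\label{T:static}
For each $q>0$, the list $(\pmb{X}(q),\pmb{N}(q))$ is distributed as the state at time $q$ of the AMC started from $(\pmb{x},\pmb{0})$.
\end{theorem}

\begin{theorem}[Trajectories]\label{T:dynamic}
The process $\big((\pmb{X}(q),\pmb{\mathfrak{N}}(q)),\,q\ge0\big)$ is an AMC started from $(\pmb{x},\pmb{0})$.
\end{theorem}

The hard part of Theorem \ref{T:dynamic} is that the excursions merge at the multiplicative rates. In \cite{CL} this is imported from \cite[Proposition 5]{Limic}. There it is proved by analysing a diagram due to Armend\'ariz \cite{Armendariz} and Uribe Bravo \cite{Uribe}, and then relating the diagram to the walk. Martin and R\'ath \cite[Section 3]{MR} prove an equivalent representation by passing through an interval coalescent and a particle system. Both arguments start from the clocks $\xi_v$ and must identify the law of the successive mergers.

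We go in the opposite direction. We start from the graph, whose mergers have the right law by definition, and read the clocks off a single run of Prim's algorithm \cite{Prim}. It then remains to check that these clocks are independent exponentials, which comes down to one application of lack of memory. No merger rate is computed, and no auxiliary coalescent is needed. The proof uses only elementary properties of exponential variables and Poisson processes.

Several ingredients have earlier sources. Broutin and Marckert \cite{BM} introduced Prim's order into this subject. Lemma \ref{L:runs} is their observation, and they used it, with equal masses and a different walk, to construct the standard AMC. Martin and R\'ath note that for equal masses the components in Prim's order form their interval coalescent. They also mention the link between Prim's algorithm and the simultaneous walk as a question of Limic, and as the subject of work in progress by Uribe Bravo, which we have not seen. Measuring time by accumulated exposure is the idea behind Sellke's construction of epidemics \cite{Sellke}. Finally, we treat the Poisson marks according to the plan of \cite[Section 4]{CL}, through increasing regions and their areas. Our contribution is the explicit coupling \eqref{E:clocks} and the identity \eqref{E:height}, from which the rest follows.

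The paper has three further sections. Section \ref{S:coupling} builds the coupling, Section \ref{S:surplus} adds the marks and proves both theorems, and Section \ref{S:related} contains some comments.

\section{Prim's order and the breadth-first walk}\label{S:coupling}

\subsection{Connected components in Prim's order}

We work on the almost sure event that the edge weights are positive and distinct. Independently of the weights, choose a vertex $\pi_1$ with $\mathbb{P}(\pi_1=v)=x_v/M$. For $k=1,\dots,n-1$, take the lightest edge between $\{\pi_1,\dots,\pi_k\}$ and its complement. Call its weight $t_k$ and its new endpoint $\pi_{k+1}$. We abbreviate $y_k=x_{\pi_k}$.

\begin{lemma}[Components are runs]\label{L:runs}
Cut the sequence $\pi_1,\dots,\pi_n$ after each position $k<n$ with $t_k>q$. The resulting runs are the components of $\mathcal{G}(q)$.
\end{lemma}

\begin{proof}
If $t_k>q$, no edge of $\mathcal{G}(q)$ leaves $\{\pi_1,\dots,\pi_k\}$. Hence no edge joins two different runs. If $t_k\le q$, then $\pi_{k+1}$ has a neighbour earlier in the sequence, which must lie in its own run. Hence each run is connected.
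\end{proof}

For $j<k$ let $\tau_{jk}=\max(t_j,\dots,t_{k-1})$, and let $\tau_{kk}=0$. The proof is built on the functions
\begin{equation}\label{E:h}
h_k(q)=\sum_{j=1}^k y_j\,(q-\tau_{jk})^+,\qquad q\ge0,\quad k\in[n].
\end{equation}
Because of the term $j=k$, each $h_k$ is an increasing bijection of $[0,\infty)$. Moreover,
\begin{equation}\label{E:recursion}
h_1(q)=qy_1,\qquad h_{k+1}(q)=\big(h_k(q)-h_k(t_k)\big)^+ +qy_{k+1}.
\end{equation}
Indeed, for $j\le k$ we have $\tau_{j,k+1}=\max(\tau_{jk},t_k)$. So $(q-\tau_{j,k+1})^+$ vanishes when $q\le t_k$, and equals $(q-\tau_{jk})^+-(t_k-\tau_{jk})^+$ when $q>t_k$.

\subsection{The walk on top of Prim's order}

Let $E$ be exponential of rate $M$, independent of $\pi_1$ and of the weights. We \emph{define} the clocks by
\begin{equation}\label{E:clocks}
\xi_{\pi_1}=E,\qquad \xi_{\pi_{k+1}}=\xi_{\pi_k}+h_k(t_k),\quad 1\le k<n.
\end{equation}

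\begin{lemma}[Law of the clocks]\label{L:clocks}
The variables $\xi_1,\dots,\xi_n$ in \eqref{E:clocks} are independent exponentials of rates $x_1,\dots,x_n$.
\end{lemma}

\begin{proof}
Fix $k<n$ and let $\mathcal{H}_k=\sigma(E,\pi_1,\dots,\pi_k,t_1,\dots,t_{k-1})$. We first determine what $\mathcal{H}_k$ reveals about the edges leaving the visited set.

Take distinct vertices $v_1,\dots,v_k$, and run the algorithm from $v_1$ using only the edges inside $V=\{v_1,\dots,v_k\}$. In the full algorithm, an edge from $v_j$ to $u\notin V$ would compete at steps $j,\dots,k-1$. Thus $(\pi_1,\dots,\pi_k)=(v_1,\dots,v_k)$ if and only if $\pi_1=v_1$, the restricted algorithm visits $v_1,\dots,v_k$ in this order, and
\[
w_{v_ju}>\tau_{jk}\qquad\text{for all } j\le k \text{ and } u\notin V,
\]
where $\tau_{jk}$ is computed from the restricted algorithm. On this event the two algorithms produce the same $t_1,\dots,t_{k-1}$. The edges leaving $V$ are independent of $E$, of $\pi_1$ and of the edges inside $V$. Therefore, given $\mathcal{H}_k$, the weights $w_{\pi_ju}$, for $j\le k$ and $u$ unvisited, are independent exponentials of rates $y_jx_u$, each conditioned to exceed its $\tau_{jk}$.

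For unvisited $u$, put $m_u=\min_{j\le k}w_{\pi_ju}$. Given $\mathcal{H}_k$, these minima are independent, and by lack of memory
\begin{equation}\label{E:hazard}
\mathbb{P}(m_u>q\mid\mathcal{H}_k)=\prod_{j\le k}\mathrm{e}^{-x_uy_j(q-\tau_{jk})^+}=\mathrm{e}^{-x_uh_k(q)}.
\end{equation}
So the variables $h_k(m_u)$ are conditionally independent exponentials of rates $x_u$. The smallest of them has index $\pi_{k+1}$ and value $h_k(t_k)=\xi_{\pi_{k+1}}-\xi_{\pi_k}$.

In other words, given $(\pi_j,\xi_{\pi_j})_{j\le k}$, the next label and the next spacing are distributed as the index and the value of the minimum of fresh exponentials of rates $x_u$, $u$ unvisited. The same holds for $(\pi_1,E)$, with all vertices unvisited. These successive conditional laws determine the law of $(\xi_v)$, and they are exactly those of independent exponentials of rates $x_v$ read in increasing order.
\end{proof}

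From now on we may, and do, build $B^q$ and $\mathfrak{B}^q$ from the clocks \eqref{E:clocks}. The $k$th jump of $B^q$ has size $y_k$, occurs at time $\xi_{\pi_k}/q$, and is labelled by the vertex $\pi_k$.

\begin{lemma}[Hazard equals height]\label{L:height}
For all $q>0$ and $k\in[n]$,
\begin{equation}\label{E:height}
q\,B^q(\xi_{\pi_k}/q)=h_k(q).
\end{equation}
The labels carried by each excursion of $B^q$ form a component $C$ of $\mathcal{G}(q)$, and that excursion has length $x_C$.
\end{lemma}

\begin{proof}
The time between the $k$th and $(k+1)$st jumps is $h_k(t_k)/q$. During this time $B^q$ falls at unit speed, stopping if it reaches zero. It then jumps by $y_{k+1}$. So the left side of \eqref{E:height} obeys the recursion \eqref{E:recursion}, and \eqref{E:height} follows by induction.

Consequently, $B^q$ reaches zero strictly before the $(k+1)$st jump if and only if $h_k(q)<h_k(t_k)$, that is, if and only if $q<t_k$. These are the cuts of Lemma \ref{L:runs}. Finally, an excursion rises from zero and returns to zero with slope $-1$ between jumps, so its length is the sum of its jumps.
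\end{proof}

\section{The surplus counts}\label{S:surplus}

Put $S_k=y_1+\dots+y_k$ and $S_0=0$. Each set $C=\{\pi_l,\dots,\pi_r\}$ that is ever a component is one during a time interval $[b_C,d_C)$, its \emph{lifetime}. By Lemma \ref{L:height}, throughout this lifetime its excursion in $\mathfrak{B}^q$ occupies the fixed interval $J_C=[S_{l-1},S_r)$. Define $R_0=\emptyset$ and
\[
R_q=\{(s,z):0\le s<M,\ 0\le z\le q\mathfrak{B}^q(s)\},\qquad
R_q^C=R_q\cap\big(J_C\times[0,\infty)\big).
\]
Then $(\pmb{X}(q),\pmb{\mathfrak{N}}(q))$ is the list of pairs $(x_C,\Lambda(R_q^C))$ over the components $C$ of $\mathcal{G}(q)$. We write $|\cdot|$ for area.

\begin{lemma}[Growth of the regions]\label{L:area}
The sets $R_q$ increase with $q$, and $q\mapsto|R_q|$ is continuous. During the lifetime of $C$, the area $|R_q^C|$ grows at the constant rate $x_C^2/2$.
\end{lemma}

We first deduce the theorems, and then prove the lemma.

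\begin{proof}[Proof of Theorem \ref{T:dynamic}]
The AMC can be built on top of $\mathcal{G}$ as follows. Given the graph process, let each component $C$ receive marks during its lifetime according to a Poisson process of rate $x_C^2/2$, independently over $C$. When two components merge, add their counts. By lack of memory, the masses and counts then have the transitions listed in the introduction. We show that the counts $\Lambda(R_q^C)$ have this same conditional law.

Condition on the weights, $\pi_1$ and $E$. All the regions are now fixed, and $\Lambda$ is still a Poisson process. By Lemma \ref{L:area}, the sets
\[
D_C(q)=R_q^C\setminus R_{b_C}^C,\qquad q\in[b_C,d_C),
\]
increase with $q$ and have area $(q-b_C)x_C^2/2$. Sets belonging to distinct components $C$ and $C'$ are disjoint. Indeed, either $J_C\cap J_{C'}=\emptyset$, or one component contains the other, say $C\subset C'$. In the latter case $d_C\le b_{C'}$, so every $D_C(q)$ lies in $R_{b_{C'}}$, which the sets $D_{C'}(\cdot)$ avoid. Hence the processes $q\mapsto\Lambda(D_C(q))$ are independent Poisson processes of rates $x_C^2/2$, run over the respective lifetimes.

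All counts start at zero. At each of the finitely many merger times $T$, the set $R_T\setminus\bigcup_{q<T}R_q$ has zero area, by continuity of $|R_q|$. So almost surely no point of $\Lambda$ enters at such a time. Since $J_{C\cup C'}=J_C\cup J_{C'}$ when $C$ and $C'$ merge, their counts add, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:static}]
For fixed $q$, the regions under the excursions of $qB^q$ are disjoint translates of the regions $R_q^C$. Given the clocks, their Poisson counts therefore have the same joint law. Thus $(\pmb{X}(q),\pmb{N}(q))$ is distributed as $(\pmb{X}(q),\pmb{\mathfrak{N}}(q))$, and Theorem \ref{T:dynamic} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:area}]
Let $a_k(q)$ be the time of the $k$th jump in $\mathfrak{B}^q$, so that
\[
\mathfrak{B}^q(s)=\sum_{k=1}^n y_k\mathbf{1}_{\{a_k(q)\le s\}}-s,\qquad 0\le s<M.
\]
The height just after this jump is $S_k-a_k(q)$. By \eqref{E:height},
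\[
a_k(q)=S_k-\frac{h_k(q)}{q}=S_k-\sum_{j\le k}y_j\Big(1-\frac{\tau_{jk}}{q}\Big)^+,
\]
which is non-increasing in $q$. Hence $\mathfrak{B}^q(s)$ is non-decreasing in $q$, and the sets $R_q$ increase.

Let $C=\{\pi_l,\dots,\pi_r\}$ be a component of $\mathcal{G}(q)$. Along its excursion, $(\mathfrak{B}^q)^2/2$ rises from zero and returns to zero. It decreases at rate $\mathfrak{B}^q$ between jumps, and by \eqref{E:height} it increases by $y_k(h_k(q)/q-y_k/2)$ at the $k$th jump. Equating the total decrease with the total increase and multiplying by $q$ gives
\begin{equation}\label{E:area}
|R_q^C|=\sum_{k=l}^r y_k\Big(h_k(q)-\frac{qy_k}{2}\Big).
\end{equation}
This also holds at $q=0$. Adding over the components shows that $|R_q|$ is the same sum taken over all $k\in[n]$, so it is continuous.

Finally, let $l\le k\le r$ and $q\in[b_C,d_C)$. By Lemma \ref{L:runs}, $\tau_{jk}>q$ for $j<l$, and $\tau_{jk}\le q$ for $l\le j\le k$. So on this interval $h_k$ is affine with slope $y_l+\dots+y_k$. The slope of \eqref{E:area} is therefore
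\[
\sum_{l\le j<k\le r}y_jy_k+\frac12\sum_{k=l}^r y_k^2=\frac{x_C^2}{2}.\qedhere
\]
\end{proof}

\section{Related results and comments}\label{S:related}

\begin{remark}[The clocks in terms of connection times]
By Lemma \ref{L:runs}, $\tau_{jk}$ is the time at which $\pi_j$ and $\pi_k$ become connected. Since $h_k(t_k)=\sum_{j\le k}y_j(\tau_{j,k+1}-\tau_{jk})$, the definition \eqref{E:clocks} telescopes to
\[
\xi_{\pi_k}=E+\sum_{j<k}y_j\tau_{jk}.
\]
Conversely, the clocks determine the weights $t_k=h_k^{-1}(\xi_{\pi_{k+1}}-\xi_{\pi_k})$ recursively. In this coupling, the size-biased order of the walk is Prim's order of the graph. The recursion \eqref{E:recursion} that links the two is Lindley's recursion \cite{Lindley} for the workload of a queue.
\end{remark}

\begin{remark}[Scope]
Lemmas \ref{L:clocks} and \ref{L:height} alone reprove Limic's theorem that $(\pmb{X}(q),\,q\ge0)$ is a multiplicative coalescent. As in \cite{CL}, the initial masses are arbitrary but finite in number. We do not treat the excursion mosaics of \cite{CL}, or the conjecture made there on eternal versions of the AMC.
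\end{remark}

\end{document}
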